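# TENSOR FACTORIZATION OF MASSIVE QUANTUM FIELD THEORIES FROM TWO-PARTICLE SCATTERING DATA

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a massive local quantum field theory whose particles form two classes that do not interact with each other in two-particle collisions. The interaction within each class is unrestricted and may include particle production. We prove that the entire S-matrix is then a tensor product. If the theory is asymptotically complete, its wedge algebras factorize too, so that it lies in the Borchers class of a product of two independent theories. The result holds for arbitrary spins and multiplicities in any dimension $d\ge2$, for masses in the interval $[m,\,1.1m]$. For $d\ge3$ we assume that every particle takes part in some collision. No crossing property of form factors and no temperateness of polarization-free generators is assumed.

## 1. Introduction

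Relatively local fields have the same S-matrix. This theorem of Borchers [1], extended to nonlocal fields by Soloviev [2], raises the inverse question of how much of the local structure the S-matrix determines. We study a basic case of this question for interacting theories. If two classes of particles do not scatter off each other, must the theory consist of two independent local theories?

The same question underlies the Coleman–Mandula theorem [3], where the occurrence of scattering is a hypothesis. A tensor product of two interacting theories violates that hypothesis. It also violates the conclusion, since each factor has its own conserved energy–momentum. One expects a second conserved energy–momentum to occur only in this way. However, a symmetry of the S-matrix acts on asymptotic states and is not known in advance to respect localization.

Earlier rigorous results mostly concern free fields. Buchholz and Fredenhagen [4] and Baumann [5] characterized massless scalar theories with trivial scattering. Tanimoto [6] showed that scalar massless particles in a four-dimensional conformal net split off as a free factor. Carpi and Conti [7] obtained tensor decompositions starting from a given local subnet, whereas here the subnets have to be constructed.

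For massive theories, Borchers, Buchholz and Schroer [8] constructed wedge-localized operators that create one-particle states. They proved that these polarization-free generators can be temperate in $d>2$ only if there is no scattering, and Mund [9] showed that temperateness makes the theory free. Schroer's uniqueness argument for interacting theories [10] assumes crossing for all form factors. We know of no earlier derivation of the factorization of an interacting theory from its scattering data.

Our use of the spectral condition is in the spirit of [2]. There, a cutoff in the invariant mass is combined with localization in cones, and the uniqueness theorem associated with the spectral condition is shown to survive when a support property is replaced by an exponential estimate. We use a mass cutoff that preserves localization in a wedge. It approximates polarization-free generators exponentially well by bounded operators, and the resulting uniqueness property takes the place of temperateness.

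Section 2 gives the assumptions and the known results that we use. Section 3 constructs the cutoff. In Section 4 we define products of two generators and express them through collision states. Section 5 shows that the mixed four-point functions of the generators have their free values, and Section 6 deduces the commutativity of the algebras they generate. The main result, Theorem 3, is proved in Section 7. Its limitations are discussed in Section 8.

## 2. Local nets, classes of particles and collision states

Let $O\mapsto\mathcal A(O)$ be a local net of von Neumann algebras on $\mathcal H$, indexed by the double cones of $\mathbb R^d$. It is covariant under a unitary representation $U$ of the proper orthochronous Poincaré group and has an invariant cyclic vacuum $\Omega$. The translations $U(x)=e^{iP\cdot x}$ satisfy the spectral condition. We write
$$\psi(x)=U(x)\psi,\qquad A(x)=U(x)AU(x)^*,\qquad A(f)=\int f(x)A(x)\,dx,$$
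so that $A(f)\Omega=\hat f(P)A\Omega$ with $\hat f(p)=\int f(x)e^{ip\cdot x}dx$. Momenta are split as $p=(p_\parallel,p_\perp)$, where $p_\parallel=(p^0,p^1)$. For $d=2$ all transverse variables are to be omitted.

Let $W=\{x^1>|x^0|\}$ and $W'=-W$. The algebra of a wedge is generated by the $\mathcal A(O)$ with $\overline O$ inside it. Put $\mathcal M=\mathcal A(W)$, and let $S_W=J\Delta^{1/2}$ be the Tomita operator of $(\mathcal M,\Omega)$. We make two assumptions.

**(A)** The modular group of each wedge is the corresponding group of boosts.

**(B)** The mass spectrum consists of the simple eigenvalue $0$, finitely many eigenvalues $m_j\in[m,\,1.1m]$, and a subset of $[2m,\infty)$. The eigenspaces $E_j\mathcal H$ of the $m_j$ carry finitely many irreducible representations.

Assumption (A) is the Bisognano–Wichmann property [11]. We choose units with $m=1$ and put $\mathcal H_1=\bigoplus_jE_j\mathcal H$. The following known facts will be used.

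**1.** *If the Fourier transform of a finite measure supported in the closed forward light cone vanishes on a nonempty open set, then the measure is zero* [12].

**2.** *One has $JU(x)J=U(-x_\parallel,x_\perp)$* [13]. *Let $\mathcal N\subset\mathcal M$ be a von Neumann subalgebra invariant under the modular group, and let $e$ be the projection onto $\overline{\mathcal N\Omega}$. Then $e$ commutes with $J$, and there is a conditional expectation $E:\mathcal M\to\mathcal N$ with $eAe=E(A)e$. If $e=1$, then $\mathcal N=\mathcal M$* [14].

In particular, (A) implies $\mathcal A(W')=\mathcal M'$.

**3.** *Let $\omega$ be the vacuum state and $\varphi$ a faithful normal positive functional on $\mathcal M$. There are unitaries $u_t\in\mathcal M$ with $\sigma^\varphi_t=\mathrm{Ad}\,u_t\circ\sigma^\omega_t$ and $u_t\Omega=\Delta_{\varphi,\omega}^{it}\Omega$. The vector $\Delta^{1/2}_{\varphi,\omega}\Omega$ represents $\varphi$* [14].

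We call $f$ a *packet* if $\hat f\in C_c^\infty$ is supported so close to one mass shell that two conditions hold: its support meets no other part of the spectrum, and differences of points of its support meet the spectrum only at $0$. Set
$$\hat f_t(p)=e^{it(p^0-\omega_j(\mathbf p))}\hat f(p),\qquad \omega_j=(m_j^2+\mathbf p^2)^{1/2}.$$
The velocities of $f$ are the vectors $\mathbf v=\mathbf p/\omega_j$ with $p\in\operatorname{supp}\hat f$. We write $f>f'$ if every $v^1$ of $f$ exceeds every $v^1$ of $f'$.

**4.** *The norm $\|f_t\|_1$ grows polynomially. If $\Gamma$ is any neighborhood of the set of vectors $(1,\mathbf v)$, the part of $f_t$ outside $t\Gamma$ is $O(|t|^{-\infty})$ in every polynomially weighted $L^1$ norm. For local $A_i$ and packets with disjoint velocities,*
$$A_1(f_{1,t})\cdots A_n(f_{n,t})\Omega=(\psi_1\times\dots\times\psi_n)^{\rm out/in}+O(|t|^{-\infty}),\qquad t\to\pm\infty,$$
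*where $\psi_i=A_i(f_i)\Omega$. These limits define covariant isometries $V^{\rm out/in}$ from the Fock space $\mathcal F(\mathcal H_1)$ into $\mathcal H$* [15].

The S-matrix is $S=V^{{\rm out}*}V^{\rm in}$.

**5.** *For $d\ge3$, the two-particle elastic part of $S-1$ has a kernel that is a distribution in the center-of-mass energy above threshold and is real analytic in the directions of the momenta* [16].

This weak form of Lehmann's theorem is the edge-of-the-wedge theorem applied to the reduction formula, and does not depend on spin or dimension.

A *class of particles* is a closed subspace of $\mathcal H_1$ invariant under $U$ and $J$. Invariance under $J$ means that the class contains the antiparticles of its members.

**Definition 1.** Two classes with $\mathcal H_a\oplus\mathcal H_b=\mathcal H_1$ are *decoupled in two-particle collisions* if, for all $\xi,\xi'\in\mathcal H_a$ and $\eta,\eta'\in\mathcal H_b$,
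$$(\xi\times\eta)^{\rm in}=(\xi\times\eta)^{\rm out},\qquad(\xi\times\xi')^{\rm in}\perp(\eta\times\eta')^{\rm out},\qquad(\xi\times\xi')^{\rm out}\perp(\eta\times\eta')^{\rm in}.\tag{1}$$
A nonzero $U$-invariant subspace $\mathcal H_0\subset\mathcal H_1$ is *sterile* if $(\psi\times\chi)^{\rm in}=(\psi\times\chi)^{\rm out}$ for all $\psi\in\mathcal H_1$ and $\chi\in\mathcal H_0$.

Conditions (1) hold in every tensor product of two theories. They impose nothing explicitly on production processes such as $aa\to aabb$, or on collisions of three or more particles.

## 3. Mass cutoff and wedge-localized generators

A *local vector* is a finite sum of vectors $E_jA(f)\Omega$ with a common $j$, where $A=A^*\in\mathcal A(O)$ and $f\in C_c^\infty$ is real. It is *localized* in a wedge if it has such a representation with all the sets $\overline O+\operatorname{supp}f$ in that wedge.

**Lemma 1.** *The local vectors belonging to a class $\mathcal H_a$ are total in it.*

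*Proof.* Realize $E_j\mathcal H$ as a space of $\mathbb C^N$-valued functions on the mass shell. Let $\xi,\xi'$ be local vectors, and let $\zeta$ be either $\xi'$ or its projection $\xi'_a$ onto $\mathcal H_a$. The projections onto $E_j\mathcal H$ and $\mathcal H_a$ commute with the Tomita operators of all wedges. Hence $\operatorname{Im}\langle\xi,\zeta(x)\rangle$ is a real smooth solution of the Klein–Gordon equation with compactly supported Cauchy data. Therefore $\langle\xi(p),\zeta(p)\rangle=\hat u(p)$ on the shell, for some real $u\in C_c^\infty$.

Choose local vectors $\xi_1,\dots,\xi_N$ whose pointwise Gram determinant $D(p)$ is not identically zero. Being analytic, $D$ is nonzero almost everywhere. Cramer's rule gives $D(P)\xi'_a=\sum_l\hat u_l(P)\xi_l$ with real $u_l\in C_c^\infty$. This is a local vector, and such vectors are total in $E_j\mathcal H_a$. ∎

Put $\delta=1/20$, and let $\mathcal H_a^\delta$ be the spectral subspace $|P_\perp|<\delta$ of $\mathcal H_a$. An *elementary vector* has the form $\gamma(P_\perp)\xi$, where $\xi$ is local, $\gamma\in C_c^\infty(\{|q|<\delta\})$ and $\gamma(-q)=\overline{\gamma(q)}$. We call it localized in $W+y$ or $W'+y$ if $\xi$ is.

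Let $\mathcal X_a(W)$ and $\mathcal X_a(W')$ be the sets of elementary vectors in $\mathcal H_a$ localized in $W$ and $W'$ respectively. By Lemma 1 and Fact 1, each of these sets is total in $\mathcal H_a^\delta$.

**Lemma 2.** *For an elementary vector $\xi$ localized in $W$, there are self-adjoint $A_r\in\mathcal M$, $r\ge1$, such that*
$$\|A_r\|\le Ce^{0.7r},\qquad\|A_r\Omega-\xi\|\le Ce^{-0.9r}.\tag{2}$$
*The same holds for $W'$ and for translates of both wedges.*

*Proof.* It suffices to treat $\xi=\gamma(P_\perp)E_jA(f)\Omega$. The function
$$h_r(w)=\cosh\bigl(r\arccos(w/2)\bigr)$$
is holomorphic for $\operatorname{Re}w>-2$, because it is even in the arccosine. On $[2,\infty)$ we have $|h_r|\le1$. For $\operatorname{Re}w\ge-0.02$ we have $|\operatorname{Re}\arccos(w/2)|<1.6$. By Cauchy's estimates, $h_r$ and each of its derivatives are therefore $O(e^{1.6r})$ uniformly on $\operatorname{Re}w\ge0$.

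Put
$$z_1=-i(p^0-p^1),\quad z_2=i(p^0+p^1),\quad w=z_1^{1/2}z_2^{1/2},\quad w_j=(m_j^2+|p_\perp|^2)^{1/2},$$
with principal branches. Then $w^2=p_\parallel^2$, and $\operatorname{Re}w\ge0$ whenever $\operatorname{Re}z_1,\operatorname{Re}z_2\ge0$. Let $\Pi$ be a real polynomial with $\Pi(m_i^2)=\delta_{ij}$, and define
$$\hat k_r(p)=\hat f(p)\,\gamma(p_\perp)\,\Pi(p^2)\,\frac{w^2h_r(w)}{w_j^2h_r(w_j)},\qquad A_r=A(k_r).\tag{3}$$
The factor multiplying $\hat f$ is holomorphic and polynomially bounded for $\operatorname{Re}z_1,\operatorname{Re}z_2>0$. It goes into its complex conjugate under $p\to-p$. Thus $k_r$ is real and supported in $\operatorname{supp}f+\overline W$.

By the Cauchy–Schwarz inequality, $\|k_r\|_1$ is bounded by finitely many $L^2$ norms of derivatives of $\hat k_r$, of order at most one in each of $z_1,z_2$. Since $z_i\partial_{z_i}=\frac12w\partial_w$ on functions of $w$, these derivatives of $z_1z_2h_r(w)$ are bounded by $e^{1.6r}$ times a polynomial. Also $w_j^2\le1.22$, so $\arccos(w_j/2)>0.98$. Hence $1/h_r(w_j)$ and its transverse derivatives are $O(e^{-0.9r})$. This proves the first bound.

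Finally, the multiplier (3) annihilates the vacuum and the other mass shells, and it equals $\hat f\gamma$ on the $j$th shell. On the rest of the spectrum $w\ge2$, so the multiplier is $O(e^{-0.9r})$ there. ∎

By Lemma 2, $S_W\xi=\xi$ for $\xi\in\mathcal X_a(W)$. The complex span of $\mathcal X_a(W)$ is dense in $\mathcal H_a^\delta$ and invariant under $\Delta^{it}$, so it is a core for $S_W$ on that space. Likewise $\mathcal X_a(W')$ spans a core for $S_W^*$.

For $\xi$ localized in $W+y$, we follow [8] and define $G(\xi)$ as the closure of
$$C\Omega\mapsto C\xi,\qquad C\in\mathcal A(W'+y).$$
This operator is symmetric and affiliated with $\mathcal A(W+y)$. Exchanging $W$ and $W'$ defines $G'(\xi)$.

**Lemma 3.** *The operators $G(\xi)$ and $G'(\xi)$ do not depend on $y$.*

The proof uses an analogue of the extension of Fact 1 mentioned in the Introduction. The approximation argument goes back to Beurling [17].

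*Proof.* Any two translates of $W$ lie in a third, which is reached from each by two lightlike translations. So it suffices to take $\xi$ localized in $W$ and show that $\mathcal A(W'-s_0l)\Omega$ is a core, where $s_0>0$ and $l=(\pm1,1,0,\dots,0)$.

Let $(\Psi_1,\Psi_2)$ be orthogonal to the graph over this smaller domain. For $C\in\mathcal M'$ put
$$F(s)=\langle\Psi_1,C(-sl)\Omega\rangle+\langle\Psi_2,C(-sl)\xi\rangle,\qquad F_r(s)=\langle\Psi_1+A_r\Psi_2,\,U(-sl)C\Omega\rangle.$$
Then $F=0$ for $s\ge s_0$, and $|F_r-F|\le Ce^{-0.9r}$ for $s\ge0$. By the spectral condition, $F_r$ is holomorphic and $O(e^{0.7r})$ in the upper or the lower half-plane.

The two-constants theorem gives $F_{r+1}-F_r=O(e^{-0.1r})$ in the quadrant adjacent to the positive axis. Hence $F$ is the boundary value of a bounded holomorphic function there, and it vanishes for all $s\ge0$. The equality $F(0)=0$ shows that $(\Psi_1,\Psi_2)$ is orthogonal to the whole graph. ∎

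## 4. Products of two generators

For elementary vectors we write $\xi\succ\eta$ if, for some $y$, the vector $\xi$ is localized in $W+y$ and $\eta$ is localized in $W'+y$.

**Lemma 4.** *If $\xi\succ\eta$, then the vector*
$$\Phi(\xi,\eta)=G(\xi)\eta=G'(\eta)\xi$$
*exists. If $\xi\succ\psi\succ\eta$ and $\xi\succ\psi'\succ\eta$, then*
$$\langle\Phi(\xi,\psi),\Phi(\psi',\eta)\rangle=\langle\Phi(\psi,\eta),\Phi(\xi,\psi')\rangle.\tag{4}$$

*Proof.* Let $A_r$ and $B_r$ be the mutually commuting approximants of $\xi$ and $\eta$. By (2),
$$A_{r+1}B_{r+1}\Omega-A_rB_r\Omega=B_{r+1}(A_{r+1}-A_r)\Omega+A_r(B_{r+1}-B_r)\Omega=O(e^{-0.2r}).$$
So $A_rB_r\Omega$ has a limit $\Phi$, and
$$\|\Phi-A_r\eta\|+\|\Phi-B_r\xi\|\le Ce^{-0.2r}.\tag{5}$$
This bound is uniform under translations of $\xi$ and $\eta$ that preserve their order. Since $B_r\Omega\to\eta$ and $G(\xi)B_r\Omega=B_r\xi\to\Phi$, we get $G(\xi)\eta=\Phi$. Similarly $G'(\eta)\xi=\Phi$. Identity (4) is the limit of $\langle A_r\psi,B_r\psi'\rangle=\langle B_r\psi,A_r\psi'\rangle$. ∎

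We shall compare $\Phi$ with its free counterpart in $\mathcal F(\mathcal H_1)$,
$$\Phi_0(\xi,\eta)=\langle\xi,\eta\rangle\Omega_0+\xi\times\eta .$$
The vacuum components of $\Phi$ and $\Phi_0$ agree. For $\xi\succ\eta$ the number $\langle\xi,\eta\rangle$ is real, so the corresponding free fields commute. Hence $\Phi_0$ also satisfies (4).

Let $\xi\succ\eta$ have masses $m',m''$, and put $\Psi(x)=\Phi(\xi(x),\eta)$ for $x\in\overline W$. Derivatives of elementary vectors are elementary. By (5), $\Psi$ is smooth, and all vectors $P^\alpha\partial^\beta\Psi(x)$ are bounded in $x$. Denote by $p$ the differential operator that multiplies $e^{ip\cdot x}$ by $p$, and put $q=p_\perp$. Translation covariance gives
$$(p^2-m'^2)\Psi=0,\qquad((P-p)^2-m''^2)\Psi=0,\qquad\gamma_0(q)\gamma_0(P_\perp-q)\Psi=\Psi,\tag{6}$$
where $\gamma_0\in C_c^\infty(\{|q|<\delta\})$ equals $1$ near the transverse supports of $\xi$ and $\eta$.

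Here a function of $(P,q)$ that is smooth and compactly supported in $q$ acts by convolution in $x_\perp$ with an operator-valued kernel. This calculus is multiplicative. The norm of such an operator on bounded functions is controlled by finitely many $q$-derivatives, taken uniformly in $P$. Transverse cutoffs as in (6) are understood below.

On the complement of the vacuum put $s=P_\parallel^2$. Write $p_\parallel=\varepsilon P_\parallel/\sqrt s+kn$, where $n$ is a unit spacelike vector in the longitudinal plane orthogonal to $P_\parallel$. Then (6) says that, on $\Psi$,
$$\varepsilon=\frac{s+\mu_1-\mu_2}{2\sqrt s},\qquad k^2=\kappa:=\frac s4-\frac{\mu_1+\mu_2}2+\frac{(\mu_1-\mu_2)^2}{4s}.\tag{7}$$
The numbers $\mu_1=m'^2+|q|^2$ and $\mu_2=m''^2+|P_\perp-q|^2$ lie in $[1,1.22]$. Since $|P_\perp|\le2\delta$, the values of $s$ that occur lie in $[1,1.22]\cup[4,\infty)$. All these statements apply to $\Phi_0$ as well.

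**Lemma 5.** *On the spectral subspace $s>4.88$, the vector $\Phi(\xi,\eta)$ is the sum of two collision states. One is the outgoing state whose wave function is the part of $\xi\otimes\eta$ where the first particle has the larger $v^1$. The other is the incoming state given by the remaining part.*

*Proof.* Let $g\in C_c^\infty$ be supported in the part of the forward cone where $s>4.88$. There $\kappa>0$. The functions
$$\Psi_\pm=\tfrac12g(P)(1\pm\kappa^{-1/2}k)\Psi$$
satisfy the first-order equations $p_\parallel\Psi_\pm=p^\pm_\parallel(P,q)\Psi_\pm$. Here $p^\pm$ are the two real solutions of (7). Both $p^\pm$ and $P-p^\pm$ lie on the positive mass shells, and their velocities $v^1$ differ.

These equations extend $g(P)\Psi=\Psi_++\Psi_-$ to a polynomially bounded function $\tilde\Psi$ on all of $\mathbb R^d$. For packets $f,f'$ near the two shells,
$$\iint f(x)f'(y)\,U(y)\tilde\Psi(x-y)\,dx\,dy=\sum_\pm\bigl(\hat f(p^\pm)\hat f'(P-p^\pm)\Psi_\pm\bigr)(0).\tag{8}$$
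The right side is unchanged when $f,f'$ are replaced by $f_t,f'_t$.

Let $f>f'$ and $t\to+\infty$. By Fact 4, we may restrict the integration to a product region in which $x-y\in W$, at a distance of order $t$ from the boundary. There $U(y)\tilde\Psi(x-y)=g(P)\Phi(\xi(x),\eta(y))$.

Take $r$ to be the integer part of $L\log t$, with $L$ large. By (5), the integral is
$$g(P)\int f_t(x)A_r(x)B_t\Omega\,dx+o(1),$$
where $B_t$ is an operator as in Fact 4 with $B_t\Omega=\hat f'(P)\eta$. The norm of $A_r$ is polynomial in $t$, so $[A_r(x),B_t]=O(t^{-\infty})$ in the region of integration. By (2), the integral equals $g(P)B_t\hat f(P)\xi+o(1)$. Hence (8) equals $g(P)(\hat f(P)\xi\times\hat f'(P)\eta)^{\rm out}$.

For $f'>f$, the limit $t\to-\infty$ gives the incoming state. Summing (8) over a sufficiently fine partition of unity proves the lemma. ∎

## 5. The mixed four-point functions

From now on, $\mathcal H_a$ and $\mathcal H_b$ satisfy (1). Lemma 5 gives no information about small $s$, where $\Phi$ may have components that decrease exponentially in $x$. We eliminate their contribution by comparing the two sides of (4). A related balance between bound-state terms occurs in the integrable models of [18].

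**Theorem 1.** *Let $\xi_1\succ\eta_1$ and $\xi_2\succ\eta_2$. If two of these four elementary vectors belong to $\mathcal H_a$ and two to $\mathcal H_b$, then*
$$\langle\Phi(\xi_1,\eta_1),\Phi(\xi_2,\eta_2)\rangle=\langle\Phi_0(\xi_1,\eta_1),\Phi_0(\xi_2,\eta_2)\rangle .$$

*Proof.* Let $D(y)$ be the difference of the two sides when $\xi_2$ and $\eta_2$ are translated by $y$. Then
$$D(y)=\int e^{iP\cdot y}\,d\nu(P)\tag{9}$$
for a finite measure $\nu$ on the forward cone. The vacuum contributions cancel. By Lemma 5 and (1), so do the contributions of $s>4.88$. Thus $\nu$ is concentrated where $s$ belongs to
$$K_1=[1,1.22]\cup[4,4.88].$$

For $y$ sufficiently deep in $W$, identity (4) gives a second representation:
$$D(y)=\langle\Psi'(y),E\Psi(y)\rangle-\langle\Psi_0'(y),E\Psi_0(y)\rangle.\tag{10}$$
Here $\Psi'(y)=\Phi(\xi_2(y),\xi_1)$ and $\Psi(y)=\Phi(\eta_2(y),\eta_1)$, and the subscript $0$ denotes the free versions. The projection $E$ onto $s\in K_1$ may be inserted because the same cancellations occur in this pairing.

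On either term of (10), the operator $-\Box_\parallel=\partial_1^2-\partial_0^2$ acts as
$$\lambda=(\varepsilon-\varepsilon')^2-(k-k')^2=\alpha+2kk',\qquad\alpha=(\varepsilon-\varepsilon')^2-\kappa-\kappa',$$
where primes refer to the first factor. We use (7) to locate the values $\lambda_\pm=\alpha\pm2\sqrt{\kappa\kappa'}$.

If $s\in[1,1.22]$, then $(\varepsilon-\varepsilon')^2\le0.05$ and $-\kappa,-\kappa'\in[0.68,0.97]$. One of the values lies in $[0,0.1]$ and the other in $[2.7,3.95]$.

If $s\in[4,4.88]$, then $(\varepsilon-\varepsilon')^2\le0.013$ and $|\kappa|,|\kappa'|\le0.224$. Hence $|\lambda_\pm|\le0.95$.

In all cases $\lambda_\pm$ belongs to
$$K_2=\{|z|\le0.95\}\cup[2.7,3.95],$$
which is disjoint from $K_1$. By Runge's theorem, there are polynomials $R_N$ that tend uniformly to $1$ on $K_1$ and to $0$ on a neighborhood of $K_2$. By (9), $R_N(-\Box_\parallel)D\to D$.

On the other hand, the relations $k^2=\kappa$ and $k'^2=\kappa'$ give
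$$R_N(\lambda)=\frac1{2\pi i}\oint R_N(z)\,\frac{z-\alpha+2kk'}{(z-\alpha)^2-4\kappa\kappa'}\,dz,$$
with a fixed contour around $K_2$ inside that neighborhood. The coefficients of $1$ and of $kk'$ tend to zero with all their derivatives in $q,q'$, uniformly in $P$. They act on (10) by convolution in the transverse arguments of the two factors, with kernels tending to zero in $L^1$. The functions $E\Psi$, $kE\Psi$ and their primed and free versions are bounded. Therefore $R_N(-\Box_\parallel)D(y)\to0$.

Thus $D$ vanishes on an open set, and $D(0)=0$ by Fact 1. ∎

By Theorem 1 and the totality of the elementary vectors, there is a single isometry $\xi\otimes\eta\mapsto\xi\circ\eta$ of $\mathcal H_a^\delta\otimes\mathcal H_b^\delta$ into $\mathcal H$ that gives both $\Phi(\xi,\eta)$ and $\Phi(\eta,\xi)$ whenever they are defined. Since the generators are closed, for every $\eta\in\mathcal H_b^\delta$ we have
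$$G(\xi)\eta=\xi\circ\eta\quad(\xi\in\mathcal X_a(W)),\qquad G'(\xi)\eta=\xi\circ\eta\quad(\xi\in\mathcal X_a(W')).\tag{11}$$

## 6. Commutativity of the generated algebras

Let $\mathcal N_a\subset\mathcal M$ be the von Neumann algebra generated by the closed operators $G(\xi)$, $\xi\in\mathcal X_a(W)$. Define $\mathcal N_b$ similarly. Both algebras are invariant under the modular group. By Lemma 3, both are mapped into themselves by translations from $\overline W$.

Higher products of the generators are not known to exist, so we cannot prove commutativity by power series. We instead use a cocycle argument of the kind found in the theory of sufficient subalgebras [19].

**Theorem 2.** *The algebras $\mathcal N_a$ and $\mathcal N_b$ commute, and $\omega(AB)=\omega(A)\omega(B)$ for $A\in\mathcal N_a$, $B\in\mathcal N_b$.*

*Proof.* Fix $\eta\in\mathcal X_b(W')$ and a nonreal number $z$. Put
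$$Y=\eta+z\Omega,\qquad Z\xi=\xi\circ\eta+z\xi\quad(\xi\in\mathcal H_a^\delta).$$
The map $Z$ is bounded. Since $G'(\eta)$ is closed and symmetric, $G'(\eta)+z$ has a bounded left inverse in $\mathcal M'$. This inverse sends $Y$ to $\Omega$, so $\mathcal M'Y\supset\mathcal M'\Omega$. Consequently $\varphi=\langle Y,\cdot\,Y\rangle$ is faithful on $\mathcal M$. Moreover, by (11), $\mathcal M'Y$ is a core for each $G(\xi)$ with $\xi\in\mathcal X_a(W)$.

Let $S_Y$ and $\Delta_Y$ be the Tomita and modular operators of $Y$ on $\overline{\mathcal MY}$. For $\xi\in\mathcal X_a(W)$ we have $Z\xi=G(\xi)Y$. Hence $Z$ maps into $\overline{\mathcal MY}$ and $S_YZ\xi=Z\xi$. For $\xi\in\mathcal X_a(W')$ we have $Z\xi=G'(\xi)Y$, and so $S_Y^*Z\xi=Z\xi$. These two sets span cores, and therefore on $\mathcal H_a^\delta$
$$ZS_W\subset S_YZ,\qquad ZS_W^*\subset S_Y^*Z.$$
It follows that $Z\Delta\subset\Delta_YZ$, and hence $Z\Delta^{it}=\Delta_Y^{it}Z$.

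Thus the closed operators $\sigma_t^\varphi(G(\xi))$ and $G(\Delta^{it}\xi)=\sigma_t^\omega(G(\xi))$ have the same value on $Y$. On $\overline{\mathcal MY}$, the orbit of $Y$ under the commutant is a core for both, so they coincide there. The representation of $\mathcal M$ on this space is faithful, and we conclude that $\sigma^\varphi_t=\sigma^\omega_t$ on $\mathcal N_a$.

The cocycle $u_t$ of Fact 3 therefore lies in $\mathcal R=\mathcal N_a'\cap\mathcal M$, which is invariant under the modular group. Let $E$ and $e$ be the expectation and the projection of Fact 2 for $\mathcal R$. All vectors $\Delta_{\varphi,\omega}^{it}\Omega$ lie in $e\mathcal H$, and hence so does $\Delta_{\varphi,\omega}^{1/2}\Omega$. This gives $\varphi=\varphi\circ E$. Now
$$\varphi(A)=\langle\eta,A\eta\rangle+2\operatorname{Re}z\,\langle\eta,A\Omega\rangle+|z|^2\omega(A).$$
Subtracting the cases $z=1+i$ and $z=-1+i$, we find $\langle\eta,A\Omega\rangle=\langle\eta,eA\Omega\rangle$ for all $A\in\mathcal M$. Thus $\mathcal H_b^\delta\subset e\mathcal H$.

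Next let $\zeta\in\mathcal X_b(W)$, and choose $B_n\in\mathcal R$ with $B_n\Omega\to\zeta$. If $A\in\mathcal N_a$ is entire for the modular group, then $A\Omega=A'\Omega$ for some $A'\in\mathcal M'$. We have
$$A'\zeta=\lim B_nA\Omega=A\zeta.$$
For $C\in\mathcal M'$ this yields $G(\zeta)AC\Omega=CA'\zeta=AG(\zeta)C\Omega$. The entire elements form a weakly dense $*$-subalgebra of $\mathcal N_a$, so $\mathcal N_a$ commutes with $\mathcal N_b$.

Finally, the expectation onto $\mathcal N_a$ maps $\mathcal N_b$ into the center of $\mathcal N_a$, which is fixed by the modular group. The only boost-invariant vectors are the multiples of $\Omega$. Hence this center is trivial, which gives the product formula. ∎

Put $\mathcal K_a=\overline{\mathcal N_a\Omega}$ and $\mathcal K_b=\overline{\mathcal N_b\Omega}$. They contain $\mathcal H_a^\delta$ and $\mathcal H_b^\delta$ respectively, and by Fact 1 they are translation invariant. By Theorem 2,
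$$\mathcal V(A\Omega\otimes B\Omega)=AB\Omega\tag{12}$$
defines an isometry of $\mathcal K_a\otimes\mathcal K_b$ into $\mathcal H$. It intertwines the translations from $W$, and hence all translations. In particular, for every $x$,
$$A(x)\mathcal V=\mathcal V(A(x)\otimes1),\qquad B(x)\mathcal V=\mathcal V(1\otimes B(x)).\tag{13}$$

## 7. Factorization of the S-matrix and of the wedge algebras

We first check that wedge-localized operators create the usual collision states, by an argument similar to one in [8].

**Lemma 6.** *Let $B\in\mathcal M$, let $C_1,\dots,C_n$ be local, and let $f>f_1>\dots>f_n$ be packets. Let $\Psi$ be the outgoing state of the vectors $C_i(f_i)\Omega$, and put $\psi=B(f)\Omega$. Then*
$$B(f_t)\Psi\to(\psi\times\Psi)^{\rm out},\qquad t\to+\infty.$$
*For $n=1$ one may take any $C_1\in\mathcal M'$. The analogous statements hold for incoming states and with $W$ and $W'$ exchanged, with the corresponding reversals of order.*

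*Proof.* Write $B_t=B(f_t)$. By Fact 4, $\Psi=C_t\Omega+O(t^{-\infty})$, where $C_t=\prod_i C_i(f_{i,t})$ commutes with $B_t$ and $B_t^*$ up to $O(t^{-\infty})$. The definition of a packet gives $B_t^*B_t\Omega=\|\psi\|^2\Omega$. Hence $\|B_t\Psi\|\to\|\psi\|\,\|\Psi\|$.

Apply this to $B-\tilde B$, where $\tilde B\in\mathcal M$ is local and $\tilde B\Omega$ is close to $B\Omega$. The assertion then follows from Fact 4 for $\tilde B$.

For $n=1$ and $C_1\in\mathcal M'$ the norm computation is unchanged. The convergence for local $\tilde B$ follows from the case already proved, with $W$ and $W'$ exchanged. ∎

We can now remove the restriction on transverse momenta.

**Lemma 7.** *If $d=2$, or if there is no sterile subspace, then $\mathcal K_a\cap\mathcal H_1=\mathcal H_a$ and $\mathcal K_b\cap\mathcal H_1=\mathcal H_b$.*

*Proof.* The two intersections are orthogonal by Theorem 2. By symmetry, it suffices to show that $\mathcal L=\mathcal K_a\cap\mathcal H_1$ contains $\mathcal H_a$. This is already known for $d=2$, so let $d\ge3$.

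Let $e_a$ be the projection onto $\mathcal K_a$. It commutes with all translates of $\mathcal N_a$ and $J\mathcal N_aJ$. By Fact 2, it preserves both $\mathcal M\Omega$ and $\mathcal M'\Omega$. Lemma 6 with $n=1$, applied to both orders of the velocities, therefore gives
$$e_a(\psi\times\chi)^{\rm ex}=(\psi\times e_a\chi)^{\rm ex},\qquad\psi\in\mathcal L,\ \chi\in\mathcal H_1,$$
where ex stands for in or out. Consequently
$$\langle(\psi_3\times\chi)^{\rm out},(\psi_1\times\psi_2)^{\rm in}\rangle=0,\qquad\psi_i\in\mathcal L,\ \chi\in\mathcal H_1\ominus\mathcal L.\tag{14}$$

Put $u(p)=|p_\perp|/\sqrt{p^2}$. Let $\rho>0$ be the supremum of the numbers $\rho'$ such that $\mathcal L$ contains the spectral subspace $u<\rho'$ of $\mathcal H_a$. Suppose that $\rho<\infty$.

Since $\mathcal L$ is translation invariant, there is a mass $m''$ with the following property. For every $\epsilon>0$, some $\chi\perp\mathcal L$ of mass $m''$ has a nonzero component $\chi_a\in\mathcal H_a$ supported in $\rho\le u<\rho+\epsilon$. In (14), take $\psi_i\in\mathcal H_a$ supported in $u<\rho$. By (1), we may replace $\chi$ by $\chi_a$. We may also multiply it by any bounded function of its momentum.

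For each mass $m'$, consider the elastic kernel $T$ of $S-1$ within the class $a$, with
$$p_1+p_2=p_3+p_4,\qquad p_1^2=p_3^2=m'^2,\qquad p_2^2=p_4^2=m''^2.$$
Referred to the rest frame of $p_4$, it depends only on the center-of-mass energy and two directions. Equation (14) says that, for almost every $p_4$, the contraction of $T$ with the vector $\chi_a(p_4)$ vanishes on the open set
$$u(p_1),\,u(p_2),\,u(p_3)<\rho.\tag{15}$$

If $u(p_4)=\rho$, the set (15) contains configurations of every energy above threshold. Indeed, choose $p_3$ giving this energy, with $u(p_3)<\rho$ and with $p_{3\parallel}$ not proportional to $p_{4\parallel}$. The span of $p_3$ and $p_4$ then contains no nonzero transverse vector. Hence $u(p_2)$ is not stationary at $p_2=p_4$ on the sphere of elastic configurations, and a small deflection gives (15).

Let $I$ be a compact interval of positive kinetic energies in the center-of-mass frame. By compactness and boost invariance, (15) contains configurations for every energy in $I$ once $\epsilon$ is small. By Fact 5, the contraction then vanishes for these energies and all directions.

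Thus the subspace of the finite-dimensional rest fibre that annihilates $T$ on $I$, for all $m'$, is nonzero. These subspaces are rotation invariant and decrease as $I$ grows. Their intersection is therefore nonzero and defines a $U$-invariant subspace $\mathcal H_0\subset\mathcal H_a$.

For $\chi\in\mathcal H_0$ and $\psi\in\mathcal H_a$ of definite mass, we obtain
$$\langle(\psi\times\chi)^{\rm out},(\psi\times\chi)^{\rm in}\rangle=\|\psi\times\chi\|^2,$$
so the two states are equal. They are also equal for $\psi\in\mathcal H_b$, by (1). Hence $\mathcal H_0$ is sterile, a contradiction. ∎

**Theorem 3.** *Let a local net in $d\ge2$ dimensions satisfy* (A) *and* (B), *and let the classes $\mathcal H_a$ and $\mathcal H_b$ be decoupled in two-particle collisions. If $d\ge3$, assume that there is no sterile subspace. Then*
$$S=S_a\otimes S_b\quad\text{on}\quad\mathcal F(\mathcal H_1)=\mathcal F(\mathcal H_a)\otimes\mathcal F(\mathcal H_b).\tag{16}$$
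*If, in addition, $V^{\rm out}$ is onto, then there are local Poincaré covariant nets $\mathcal A_a$ and $\mathcal A_b$ on the two Fock factors such that, for every wedge $W_1$,*
$$V^{{\rm out}*}\mathcal A(W_1)V^{\rm out}=\mathcal A_a(W_1)\mathbin{\overline\otimes}\mathcal A_b(W_1).\tag{17}$$
*In particular, $\mathcal A$ lies in the Borchers class of $\mathcal A_a\otimes\mathcal A_b$.*

*Proof.* We claim that $V^{\rm ex}\mathcal F(\mathcal H_a)\subset\mathcal K_a$, that $V^{\rm ex}\mathcal F(\mathcal H_b)\subset\mathcal K_b$, and that
$$V^{\rm ex}(\Psi_a\otimes\Psi_b)=\mathcal V(V^{\rm ex}\Psi_a\otimes V^{\rm ex}\Psi_b).\tag{18}$$

We prove this for outgoing states by induction on the total particle number. By Lemma 1, it suffices to consider products of vectors $C_i(f_i)\Omega$ with local $C_i$ and ordered packets, each vector belonging to one class. Suppose that the particle with the largest $v^1$ belongs to $\mathcal H_a$. By Lemma 7 and continuity, its wave function may be taken to be $A(f)\Omega$ with $A\in\mathcal N_a$.

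Apply $A(f_t)$ to the identity (18) for the remaining particles. This operator preserves $\mathcal K_a$, and (13) and Lemma 6 give the claim as $t\to\infty$. The other class and the incoming states are treated in the same way. Taking scalar products in (18) proves (16).

If $V^{\rm out}$ is onto, (18) shows that $\mathcal V$ is unitary and that
$$\mathcal K_a=V^{\rm out}\mathcal F(\mathcal H_a),\qquad\mathcal K_b=V^{\rm out}\mathcal F(\mathcal H_b).$$
Thus $\Omega$ is cyclic for $\mathcal N_a\vee\mathcal N_b$, and this algebra equals $\mathcal M$ by Fact 2. By (13) and (18), $V^{{\rm out}*}\mathcal MV^{\rm out}$ is a tensor product of algebras on the two Fock factors. The Poincaré group acts on these factors separately. Taking Poincaré transforms and commutants, we obtain such a factorization for every wedge.

Define $\mathcal A_a(O)$ to be generated by the slices $(\mathrm{id}\otimes\omega)(V^{{\rm out}*}AV^{\rm out})$ with $A\in\mathcal A(O)$, and define $\mathcal A_b(O)$ symmetrically. These nets are covariant. They generate the two factors of each wedge algebra, because the slice maps are normal. They are local, because spacelike separated double cones lie in opposite wedges. This proves (17). ∎

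**Corollary.** *Let $d\ge3$, and let the theory satisfy* (A) *and* (B), *be asymptotically complete, and have no sterile subspace. Let $Q$ be a self-adjoint operator on $\mathcal H_1$ that commutes with $U$ and $J$. Suppose that $S$ commutes with the second quantization of $e^{iQP\cdot x}$ for all $x$. Then either $Q$ is a multiple of the identity, or the wedge algebras factorize nontrivially as in* (17).

*Proof.* Let $\mathcal H_a$ be the eigenspace of the largest eigenvalue of $Q$, and let $\mathcal H_b$ be its orthogonal complement. Conservation of the total $P^0$ and the total $QP^0$ excludes the transitions $aa\leftrightarrow bb$. An elastic collision of two particles with different eigenvalues preserves each of the two momenta. Its kernel therefore vanishes outside the forward direction, and so vanishes identically by Fact 5. This gives (1), and Theorem 3 applies. ∎

## 8. Concluding remarks

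Theorem 3 shows that, in the theories considered, two classes of particles cannot be coupled by many-body forces or production processes alone. The Corollary shows that a second conserved energy–momentum, given only on asymptotic states, comes from a splitting of the local theory.

The restriction on the masses enters at two places. With sharper constants, the cutoff (3) defines the product of two generators for all masses below $\sqrt2\,m$, the familiar bound for the absence of anomalous thresholds. The narrower interval in (B) is used to separate the sets $K_1$ and $K_2$ in Theorem 1. We have not proved factorization for arbitrary mass ratios.

Sterile particles are excluded only in Lemma 7, where scattering is used to reach large transverse momenta. They are allowed for $d=2$. Finally, our result determines when an interacting theory is a product. It does not decide whether an indecomposable interacting theory is determined by its S-matrix.

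## References

1. H.-J. Borchers, Nuovo Cimento **15** (1960) 784.
2. M. A. Soloviev, *Nonlocal extension of the Borchers classes of quantum fields*, arXiv preprint (December 2001).
3. S. Coleman and J. Mandula, Phys. Rev. **159** (1967) 1251.
4. D. Buchholz and K. Fredenhagen, *A note on the inverse scattering problem in quantum field theory*, Commun. Math. Phys. **56** (1977) 91.
5. K. Baumann, Commun. Math. Phys. **86** (1982) 247.
6. Y. Tanimoto, *Massless Wigner particles in conformal field theory are free*, arXiv:1310.4744.
7. S. Carpi and R. Conti, Commun. Math. Phys. **217** (2001) 89.
8. H.-J. Borchers, D. Buchholz and B. Schroer, *Polarization-free generators and the S-matrix*, Commun. Math. Phys. **219** (2001) 125.
9. J. Mund, *An algebraic Jost–Schroer theorem for massive theories*, arXiv:1012.1454.
10. B. Schroer, *Uniqueness of inverse scattering problem in local quantum physics*, arXiv:hep-th/0106066.
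11. J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16** (1975) 985; J. Mund, Ann. Henri Poincaré **2** (2001) 907.
12. R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Benjamin, 1964, Ch. 2.
13. H.-J. Borchers, Commun. Math. Phys. **143** (1992) 315.
14. M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003, Chs. VIII and IX.
15. K. Hepp, Commun. Math. Phys. **1** (1965) 95; H. Araki, *Mathematical Theory of Quantum Fields*, Oxford, 1999, Ch. 5.
16. H. Lehmann, Nuovo Cimento **10** (1958) 579; H. Epstein, V. Glaser and A. Martin, Commun. Math. Phys. **13** (1969) 257.
17. P. Koosis, *The Logarithmic Integral I*, Cambridge, 1988, Ch. VII.
18. D. Cadamuro and Y. Tanimoto, Commun. Math. Phys. **340** (2015) 661.
19. D. Petz, Commun. Math. Phys. **105** (1986) 123.
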